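# The Cosmic Web Crystal beyond Mean Field: Ferromagnetism from Gravity Alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** If Dark Matter halos carry spin, General Relativity fixes their spin–spin coupling. Giani and Davis suggested that such spins may become ferromagnetic, using a postulated nearest-neighbour Ising coupling and the mean field approximation. We prove that Ising spins with the untruncated gravitational coupling, and no other interaction, have a ferromagnetic phase transition on the body-centred and face-centred cubic lattices. The proof determines the order of an infinite family of irregularly stacked walls. For a single wall we also prove ferromagnetism for quantum $SU(2)$ spins $s\geq3$ with the complete tensor interaction. The cosmological consequences differ from those conjectured: at the horizon temperature the crystal melts as the Universe expands, and the redshift dipole measures the toroidal moment of the spins rather than their magnetization.

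---

The $\Lambda$CDM model describes the Cosmic Web as a perturbation of a homogeneous and isotropic Universe. Isotropic laws, however, can have equilibrium states with a preferred direction, as every magnet shows. Reports of an anisotropic expansion rate [1] make it natural to ask whether the large scale structures could break isotropy in the same way.

Giani and Davis [2] proposed such a mechanism. Starting from the Bianchi IX description of gravitational collapse [3], they assigned an intrinsic $SU(2)$ spin to each halo. They then treated the late-time web as a crystal at the horizon temperature $k_bT=\hbar H/2\pi$ [4]. Their analysis rests on four simplifications: two-valued spins, a constant coupling $J$ of unspecified origin, interactions between nearest neighbours only, and the mean field approximation. It suggests a late ferromagnetic transition, accompanied by a dipole on the sky.

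In this essay we remove the last three simplifications for three-dimensional crystals, and all four for a wall. We keep the physical hypotheses of [2]: the spins exist, have fixed magnitude, sit at fixed comoving positions, and are in equilibrium at temperature $T$.

Let us begin with the coupling, setting $c=1$. In physical coordinates $\vec X=a\vec x$, a comoving spin density $\vec\mu$ carries momentum density $\frac12\nabla\times\vec\mu$. To first order it sources only a vector perturbation,

$$ds^2=-dt^2+a^2\,|d\vec x+\vec N dt|^2,\qquad \nabla\cdot\vec N=0 .$$

The irrotational dust follows the normals to the time slices, which are geodesics. Its expansion tensor is $H\delta_{\alpha\beta}+\Sigma_{\alpha\beta}$, where the symmetric traceless shear obeys

$$\frac{\partial\Sigma_{\alpha\beta}}{\partial X^\beta}=-4\pi G(\nabla\times\vec\mu)_\alpha,\qquad \partial_t(a^3\Sigma_{\alpha\beta})\big|_{\vec x}=0. \tag{1}$$

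These equations are compatible because $\vec\mu\propto a^{-3}$. The shear energy $\int\Sigma_{\alpha\beta}\Sigma_{\alpha\beta}/16\pi G$ equals $2\pi G\int|\vec\mu_T|^2$, where $\vec\mu_T$ is the divergence-free part of $\vec\mu$. Its cross terms reproduce the known leading-order spin–spin energy [5],

$$G\,S_i^\alpha S_j^\beta\,W^{\alpha\beta}(\vec X_i-\vec X_j),\qquad W^{\alpha\beta}(\vec x)=\partial_\alpha\partial_\beta\frac1{|\vec x|}. \tag{2}$$

This is the magnetic dipole interaction with the opposite sign. Write $\vec S_i=S\vec\sigma_i$ and measure comoving distances in units of a lattice spacing $\ell$. The Boltzmann weight becomes $e^{-\kappa U}$, where

$$U=\frac12\sum_{i\neq j}W^{\alpha\beta}(\vec x_i-\vec x_j)\sigma_i^\alpha\sigma_j^\beta,\qquad \kappa=\frac{2\pi GS^2}{\hbar H a^3\ell^3}. \tag{3}$$

Three features of this model guide what follows:

- The coupling has no adjustable sign or range. Parallel spins lower their energy side by side, and raise it head to tail.
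- The interaction is not absolutely summable in three dimensions. Its angular average vanishes, so the geometry of the crystal decides the order.
- Cosmic time enters only through $\kappa$.

We build the crystal from $M$ parallel walls, and write $\vec x=(\mathbf r,z)$ with $\mathbf r=(x,y)$. Wall $n$ is the square lattice $\mathbb Z^2+\mathbf t_n$ at height $z_n$, where

$$\mathbf t_n\in\{(0,0),(\tfrac12,\tfrac12)\},\qquad \tfrac12\leq z_{n+1}-z_n\leq D .$$

The shifts and gaps are otherwise arbitrary. Alternating shifts give the body-centred cubic (bcc) lattice for gaps $1/2$, and the face-centred cubic (fcc) lattice for gaps $1/\sqrt2$.

As in [2], we first take $\vec\sigma_i=\sigma_i\hat z$ with $\sigma_i=\pm1$. We impose period $L\geq4$ in $x$ and $y$, and leave the $z$ direction open. Thus $U=\frac12\sum_{i,j}W_{ij}\sigma_i\sigma_j$, where $W_{ij}$ is the sum of $W=W^{zz}$ over horizontal periodic images, omitting zero separation. These sums converge absolutely.

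Let $m_n$ be the average spin of wall $n$. Set $\tau_1=1$, and let $\tau_{n+1}=\tau_n$ if $\mathbf t_{n+1}\neq\mathbf t_n$ and $\tau_{n+1}=-\tau_n$ otherwise.

**Theorem 1.** *Fix $D\geq1/2$. For every sufficiently small $\delta>0$ there is $\kappa_+=\kappa_+(D,\delta)$ such that the following holds for all $\kappa\geq\kappa_+$, all $L,M$ and every stack. With probability at least $1-4Me^{-\delta L/2}$, the numbers $\tau_nm_n$ all have the same sign and modulus at least $1-\delta$. In particular, on the bcc and fcc lattices with $M=O(L)$, the average spin $\bar\sigma$ satisfies*

$$\liminf_{L\to\infty}\langle\bar\sigma^2\rangle\geq(1-\delta)^2 .$$

*On the simple cubic lattice, consecutive walls are magnetized in opposite directions.*

The closest rigorous results concern magnetic dipoles. Fröhlich and Spencer [6] and Giuliani [7] proved order at positive temperature on the simple cubic lattice. That order is staggered and has no net magnetization. The comparisons between lattices begun by Luttinger and Tisza [8], and recently extended in [9], concern ground states. The recent proof of magnetization for the quantum Heisenberg ferromagnet [10] treats nearest-neighbour exchange. We know of no earlier proof of bulk ferromagnetism at positive temperature for the interaction (2).

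We use reflection positivity and Gaussian domination [11,12], as do [6,7]. Reflecting in all three directions would force zero magnetization, so we use vertical mirrors only. They turn out to control both the individual walls and the fluctuations of the interaction across each gap, uniformly in $M$. Flipping whole half-spaces then aligns the walls.

**Proof.** Below, $C,c_1,c_2$ are positive absolute constants, and $C$ may change from line to line.

*Step 1: two representations of the interaction.* For a real field $\phi$ on the sites, put

$$\hat\phi_n(\mathbf q)=L^{-1}\sum_{i\in n}\phi_ie^{-i\mathbf q\cdot\mathbf r_i},\qquad \mathbf q\in\tfrac{2\pi}L\mathbb Z^2\cap(-\pi,\pi]^2 .$$

Then $U(\phi)=\frac12\sum_{\mathbf q}\hat\phi^\dagger\hat W\hat\phi$. The planar Fourier transform of $1/|\vec x|$ is $2\pi e^{-|\mathbf p||z|}/|\mathbf p|$. For $n\neq l$, Poisson summation therefore gives

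$$\hat W_{nl}(\mathbf q)=2\pi\sum_{\mathbf g\in2\pi\mathbb Z^2}e^{i\mathbf g\cdot(\mathbf t_n-\mathbf t_l)}\,|\mathbf q+\mathbf g|\,e^{-|\mathbf q+\mathbf g||z_n-z_l|}, \tag{4}$$

where every phase is $\pm1$. On the diagonal, $\hat W_{nn}=E(\mathbf q)-\lambda_z$, with

$$E(\mathbf q)=\sum_{\mathbf r\in\mathbb Z^2\setminus0}\frac{1-\cos\mathbf q\cdot\mathbf r}{r^3},\qquad \lambda_z=\sum_{\mathbf r\in\mathbb Z^2\setminus0}\frac1{r^3}=9.033\ldots \tag{5}$$

We abbreviate $w_{nl}=\hat W_{nl}(0)$.

The second representation holds for $r>0$ and involves the Bessel function $K_0$:

$$\frac1{|\vec x|}=\frac1\pi\int_{\mathbb R} Y_k\,dk,\qquad W=-\frac1\pi\int_{\mathbb R} k^2Y_k\,dk,\qquad Y_k=K_0(|k|r)\cos kz. \tag{6}$$

Here $K_0(|k|r)=\int dp\,e^{ipy-\omega|x|}/2\omega$, with $\omega=\sqrt{p^2+k^2}$. Periodization in $y$ turns this integral into a sum with positive weights. For $0<x,x'<L/2$, periodization in $x$ produces the positive semidefinite kernel

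$$\sum_{\nu\in L\mathbb Z}e^{-\omega|x+x'+\nu|}=\frac{e^{-\omega x}e^{-\omega x'}+e^{-\omega(L/2-x)}e^{-\omega(L/2-x')}}{1-e^{-\omega L}} .$$

Let $\theta=\mathrm{diag}(-1,1,1)$. For points in $0<x<L/2$, the periodized matrices

$$Y_k(\vec x_i-\theta\vec x_j)\qquad\text{and}\qquad-\theta_{\beta\beta}W^{\alpha\beta}(\vec x_i-\theta\vec x_j) \tag{7}$$

are thus positive semidefinite. The second follows from the first by differentiating in $x_i^\alpha$ and $x_j^\beta$ and integrating over $k$. The same holds for translated mirrors and with $x,y$ exchanged. This is the computation of [6,7], adapted to our sign.

*Step 2: Gaussian domination.* The planes $x\in\frac12\mathbb Z$ and $y\in\frac12\mathbb Z$ are mirrors of every stack. They cut it into $4L^2$ closed vertical cells. Each cell $c$ contains exactly one site $(c,n)$ of each wall, and each site belongs to four cells. Define

$$V(\phi)=\frac18\sum_c\sum_{n,l}w_{nl}\phi_{c,n}\phi_{c,l},\qquad Q=U-V .$$

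Then $Q=\frac12\sum_{\mathbf q}\hat\phi^\dagger\hat Q\hat\phi$, with

$$\hat Q_{nl}(\mathbf q)=\hat W_{nl}(\mathbf q)-\gamma_{nl}(\mathbf q)\,w_{nl}. \tag{8}$$

Here $\gamma_{nl}=1$ for equal shifts, and $\gamma_{nl}=\gamma(\mathbf q)=\cos\frac{q_x}2\cos\frac{q_y}2$ otherwise. Since $\hat Q(0)=0$, adding a field that is constant on each wall leaves $Q$ unchanged.

Given a real field $h$, let $Z(h)=\sum_\sigma e^{-\kappa Q(\sigma+h)-\kappa V(\sigma)}$. Introduce auxiliary site variables $h_i'$, ranging over the finitely many values of $h$, and give $(\sigma,h')$ the weight $e^{-\kappa Q(\sigma+h')-\kappa V(\sigma)}$. No term of $V$ couples sites strictly on opposite sides of a mirror. By (7), this measure is reflection positive in every mirror.

We may therefore use the chessboard estimate [12,13]. It states that events $A_c$, each depending on one cell, satisfy

$$P\Big(\bigcap_cA_c\Big)\leq\prod_cP(A_c^{\rm all})^{1/(4L^2)},$$

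where $A_c^{\rm all}$ requires the reflected copy of $A_c$ in every cell. Take $A_c=\{h'=h\text{ on }c\}$. Repeated reflection makes $h'$ constant on each wall, so

$$Z(h)\leq Z(0). \tag{9}$$

*Step 3: two lower bounds on $Q$.* Define $Q_k$ like $Q$, replacing $W$ by $-Y_k$ for $r>0$ and by zero for $r=0$. Terms with $r=0$ cancel between $U$ and $V$, so (6) gives $Q=\pi^{-1}\int k^2Q_k\,dk$. The chessboard estimate for the weight $e^{-Q_k(h')}$ gives $Q_k\geq0$ for every $k\neq0$. It is therefore enough to bound $Q_k$ on one interval of $k$.

Let $\psi_0$ and $\psi_1$ be the sums of $\hat\phi_n(\mathbf q)e^{-ikz_n}$ over unshifted and shifted walls respectively. For $k>0$,

$$Q_k=\frac12\sum_{\mathbf q}\left[A\,(|\psi_0|^2+|\psi_1|^2)+2B\,\mathrm{Re}(\bar\psi_0\psi_1)\right],$$

$$A=\sum_{\mathbf r\in\mathbb Z^2\setminus0}K_0(kr)(1-\cos\mathbf q\cdot\mathbf r),\qquad B=\sum_{\mathbf r\in\mathbb Z^2+(\frac12,\frac12)}K_0(kr)\,(\gamma(\mathbf q)-\cos\mathbf q\cdot\mathbf r).$$

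Put $\Delta(\mathbf q)=4-2\cos q_x-2\cos q_y\geq4q^2/\pi^2$. The terms with $r=1$ give $A\geq K_0(k)\Delta$. In $B$, the four shortest vectors cancel exactly. All the others have $r\geq\sqrt{5/2}$ and contribute at most $\frac12q^2r^2K_0(kr)$ in modulus. Since $K_0(u)\sim\sqrt{\pi/2u}\,e^{-u}$, there is an absolute $k_0>0$ such that $|B|\leq A/2$ for all $k\geq k_0$ and all $\mathbf q$. For these $k$,

$$Q_k\geq\tfrac14K_0(k)\sum_{\mathbf q}\Delta\,(|\psi_0|^2+|\psi_1|^2).$$

For frequencies separated by at least $d$, the integral of $|\sum b_ne^{-ikz_n}|^2$ over an interval of length $\Lambda$ is at least $(\Lambda-2\pi/d)\sum|b_n|^2$ [14]. Taking $d=1/2$ and the interval $[k_0,k_0+5\pi]$, we obtain

$$Q(\phi)\geq c_1\sum_{\mathbf q,n}\Delta|\hat\phi_n|^2=c_1\sum_{\langle ij\rangle}(\phi_i-\phi_j)^2, \tag{10}$$

where $\langle ij\rangle$ runs over nearest-neighbour bonds within the walls.

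Next let $F_{nl}(\mathbf q)=2\pi qe^{-q|z_n-z_l|}$, including $n=l$. We claim that $\|\hat Q-F\|\leq Cq^2$.

Off the diagonal, $F$ is the $\mathbf g=0$ term of (4). The remainder in (8) is even in $\mathbf q$ and vanishes at zero. Its second derivatives are bounded by $Ce^{-|z_n-z_l|}$, because $|\mathbf q+\mathbf g|\geq|\mathbf g|/2\geq\pi$. These entries are thus at most $Cq^2e^{-|z_n-z_l|}$.

On the diagonal, use $W(\mathbf r,1)=-r^{-3}+O(r^{-5})$ and Poisson summation:

$$E(\mathbf q)=\sum_{\mathbf r\in\mathbb Z^2}W(\mathbf r,1)(\cos\mathbf q\cdot\mathbf r-1)+O(q^2)=2\pi q+O(q^2).$$

Summing along rows proves the claim. Together with (10), it yields

$$Q(\phi)\geq c_2\sum_{\mathbf q}\hat\phi^\dagger F\hat\phi. \tag{11}$$

We now turn these bounds into probabilities. Let $\Pi$ be a real linear map with $|\Pi\phi|^2\leq Q(\phi)$. Any functional $u\cdot\Pi\phi$ can be written as $-2\kappa Q(\phi,h)$, where $Q(\cdot,\cdot)$ is the associated bilinear form and $Q(h)\leq|u|^2/4\kappa^2$. Expanding (9) gives $\langle e^{u\cdot\Pi\sigma}\rangle\leq e^{|u|^2/4\kappa}$. Averaging over independent Gaussian $u_j$ of variance $2b_j$, with $0\leq b_j\leq\kappa/2$, we find

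$$\Big\langle e^{\sum_jb_j(\Pi\sigma)_j^2}\Big\rangle\leq\prod_j(1-b_j/\kappa)^{-1/2}\leq e^{\sum_jb_j/\kappa}. \tag{12}$$

*Step 4: each wall is magnetized.* Call a bond broken if its spins differ. By (10) and (12), any $p$ specified bonds are all broken with probability at most $\varepsilon^p$, where $\varepsilon=e^{1/2-2c_1\kappa}$. Choose $\kappa$ so large that

$$\sum_{p\geq1}p^2(16e\varepsilon)^p\leq\delta/2 .$$

Following Peierls, define contours $\Gamma$ as the connected components of the dual edges crossing broken bonds in a given wall. At most $16^p$ connected sets of $p$ edges contain a given vertex. A contour with at least $L$ edges therefore occurs with probability at most $L^2(16\varepsilon)^L\leq e^{-L}$.

If there is no such contour, each $\Gamma$ is contractible and bounds at most $|\Gamma|^2/16$ sites. Flipping all these sets in turn makes the wall uniform. Hence $1-|m_n|\leq L^{-2}\sum_\Gamma|\Gamma|^2$.

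For $|\Gamma|<L$, put $f_\Gamma=e^{|\Gamma|^2/L}-1\leq|\Gamma|^2e^{|\Gamma|}/L$. Expanding $\prod(1+f_\Gamma)$ over families of disjoint contours gives

$$\Big\langle\exp\sum_{|\Gamma|<L}\frac{|\Gamma|^2}L\Big\rangle\leq\exp\Big(L\sum_pp^2(16e\varepsilon)^p\Big)\leq e^{\delta L/2}.$$

Markov's inequality now implies

$$P(|m_n|<1-\delta)\leq2e^{-\delta L/2}. \tag{13}$$

*Step 5: neighbouring walls lock together.* Fix the gap above wall $n$, with width $d$ and midplane $z_*$. Let $I$ be the interaction energy between all spins below it and all spins above it. Using (4), write $I=I_0+I_1+I_2$. Here $I_0$ contains the terms with $\mathbf q=0$, $I_1$ those with $\mathbf q\neq0$ and $\mathbf g=0$, and $I_2$ the rest.

The long-range part is $I_1=2\pi\sum_{\mathbf q\neq0}q\,\bar u_-u_+$, where $u_\pm$ is the sum of $e^{-q|z_l-z_*|}\hat\sigma_l(\mathbf q)$ over the walls above or below the gap. For any field, the function $u(z)=\sum_le^{-q|z-z_l|}\hat\phi_l$ satisfies $-u''+q^2u=2q\sum_l\hat\phi_l\,\delta(z-z_l)$. Inside the gap it equals $u_+e^{q(z-z_*)}+u_-e^{-q(z-z_*)}$. Keeping only $|z-z_*|<1/4$ in the following integral, we get

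$$\hat\phi^\dagger F\hat\phi=\pi\int(|u'|^2+q^2|u|^2)\,dz\geq\pi q^2(|u_+|^2+|u_-|^2).$$

By (11), we may apply (12) to the real and imaginary parts of $\sqrt{\pi c_2}\,q\,u_\pm$. Choose the weights $b_j=\pi\kappa/(Lq)\leq\kappa/2$. Since $\sum_{\mathbf q\neq0}q^{-1}\leq CL^2$, this gives $\langle e^{\pi c_2\kappa|I_1|/L}\rangle\leq e^{CL}$. For large $\kappa$, therefore,

$$P(|I_1|>\delta L^2)\leq e^{-L}. \tag{14}$$

Suppose now that every wall has $|m_l|\geq1-\delta$. Parseval's identity gives $\sum_{\mathbf q\neq0}|\hat\sigma_l|^2\leq2\delta L^2$. The kernel of $I_2$ is bounded by $Ce^{-|z_l-z_{l'}|}$, so Cauchy–Schwarz yields $|I_2|\leq C\delta L^2$.

It remains to estimate $I_0=L^2\sum_{l\leq n<l'}w_{ll'}m_lm_{l'}$. For walls a distance $\zeta\geq1/2$ apart, (4) reads

$$w_{ll'}=4\pi^2e^{-2\pi\zeta}(\pm4+\varrho),\qquad|\varrho|\leq\sum_{\mathbf v\in\mathbb Z^2,\ v>1}v\,e^{-\pi(v-1)}<2.4 .$$

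The upper sign holds for equal shifts. In the last sum, the shells $v^2=2,4,5$ contribute less than $1.54$, $0.35$ and $0.37$, and the others less than $0.11$ in total.

If $\tau_nm_n$ and $\tau_{n+1}m_{n+1}$ have opposite signs, the adjacent pair contributes positively to $I_0$. All other pairs across the gap are farther apart, in steps of at least $1/2$. For $\delta\leq0.1$ we obtain

$$I_0\geq4\pi^2e^{-2\pi d}L^2\Big[1.6(0.9)^2-6.4\big((1-e^{-\pi})^{-2}-1\big)\Big]\geq2\eta L^2,\qquad\eta=\pi^2e^{-2\pi D}.$$

Take $\delta$ small enough that $(1+C)\delta\leq\eta$. Outside the exceptional events (13) and (14), a wrong relative sign then forces $I\geq\eta L^2$.

Flipping every spin above the gap reverses $I$ and preserves the rest of the energy. Thus $\langle e^{2\kappa I}\rangle=1$, and

$$P(I\geq\eta L^2)\leq e^{-2\kappa\eta L^2}\leq e^{-L}$$

for large $\kappa$. Summing the exceptional probabilities over all walls and gaps proves the theorem. ∎

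A phase transition also requires a disordered phase. For this we need no crystalline structure.

**Theorem 2.** *Consider $\mathcal N$ Ising spins with energy (3), at arbitrary positions separated by at least $r_0$, with open or horizontally periodic boundaries. If $\kappa<\kappa_-=r_0^3/24$, then for every real vector $u$,*

$$\langle(u\cdot\sigma)^2\rangle\leq\frac{|u|^2}{1-\kappa/\kappa_-}.$$

*Every uniform or staggered magnetization therefore has mean square $O(1/\mathcal N)$.*

**Proof.** Spread each $\phi_i\hat z$ uniformly over a ball of volume $v=\pi r_0^3/6$. The balls are disjoint, so Newton's theorem gives

$$2\pi\int|\vec\mu_T|^2=U(\phi)+\frac{4\pi}{3v}|\phi|^2.$$

The left side lies between $0$ and $2\pi|\phi|^2/v$. Hence $-16/r_0^3\leq W\leq8/r_0^3$ as a matrix. The periodic case follows by taking many copies of the system.

We now use the decomposition of Bauerschmidt and Bodineau [15]. The Gibbs weight is proportional to $e^{\sigma\cdot J\sigma/2}$, where $J=\kappa(8/r_0^3-W)$ satisfies $0\leq J\leq\kappa/\kappa_-$. Introduce $\xi\in\mathbb R^{\mathcal N}$ with joint weight $e^{-|\xi|^2/2+\xi\cdot J^{1/2}\sigma}$.

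Given $\xi$, the spins are independent with means $\tanh(J^{1/2}\xi)_i$, so $u\cdot\sigma$ has conditional variance at most $|u|^2$. The negative logarithm of the density of $\xi$ has Hessian at least $1-\|J\|$. The Brascamp–Lieb inequality [16] then gives $\mathrm{Var}f\leq\langle|\nabla f|^2\rangle/(1-\|J\|)$. For the conditional mean of $u\cdot\sigma$ we have $|\nabla f|^2\leq\|J\||u|^2$. Adding the two variances proves the claim. ∎

One may suspect that the order comes from choosing an Ising axis by hand. On a wall, gravity selects this axis itself. Let $\vec\sigma_i=\hat{\vec S}_i/\hbar s$ be spin-$s$ operators, so that $S=\hbar s$, and retain every term of (3).

**Theorem 3.** *For one periodic square wall and every $s\geq3$, as $L\to\infty$ through even values,*

$$\liminf\Big\langle\Big(L^{-2}\sum_i\sigma_i^z\Big)^2\Big\rangle\geq1-\frac{2.7}s-\frac{\ln(2s+1)}\kappa .$$

**Proof.** Within a wall $W^{xz}=W^{yz}=0$, so $U=U_z+U_\parallel$. We suppress $O(L^{-3})$ corrections to lattice sums caused by omitting self-images.

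We first compare the two parts of the energy. Clearly $U_z\geq-\frac12\lambda_z\sum(\sigma_i^z)^2$. For real planar vectors $\mathbf v_i$, apply (7) and the chessboard estimate to the weight $e^{-U_\parallel(\mathbf v)}$, using mirrors between sites. Repeated reflection of one vector produces the pattern $((-1)^xv^x,(-1)^yv^y)$. Hence $U_\parallel(\mathbf v)\geq-\frac12\lambda_\parallel\sum|\mathbf v_i|^2$, where

$$\lambda_\parallel=-\sum_{\mathbf r\neq0}(-1)^xW^{xx}(\mathbf r,0)=3\zeta(3)+8\pi^2\sum_{y\geq1}\ \sum_{p\geq1\text{ odd}}p^2K_0(\pi py)<6.13 .$$

The first term is the row $y=0$. The other rows follow from (6) and Poisson summation, and we used $K_0(u)\leq\sqrt{\pi/2u}\,e^{-u}$. The bound on $U_\parallel$ also holds for operators, since a nonnegative real quadratic form is a sum of squares.

Put $\epsilon=1-\langle(\sigma_i^z)^2\rangle\in[0,1]$. The Casimir identity gives $\langle(\sigma_i^x)^2+(\sigma_i^y)^2\rangle=\epsilon+1/s$. The Gibbs variational principle, tested on the fully polarized state, gives $\langle U\rangle/L^2\leq-\lambda_z/2+\kappa^{-1}\ln(2s+1)$. Since $\lambda_z-\lambda_\parallel>2.9$, these inequalities imply

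$$\epsilon\leq\frac{2.12}s+\frac{0.69\ln(2s+1)}\kappa. \tag{15}$$

The gravitational sign now matters again. Choose a basis in which $\sigma^x$ is imaginary and $\sigma^y,\sigma^z$ are real. Complex conjugation then acts on $\vec\sigma$ as $\theta$. By (7), the terms of $-\kappa U$ crossing an $x$ mirror have the form $\sum_\nu C_\nu\otimes\bar C_\nu$, and the Hamiltonians of the two halves are complex conjugates. This is quantum reflection positivity [12,17]. The $y$ mirrors work in the same way. With the magnetic sign, the argument would require conjugation to act as $-\theta$, which the spin commutation relations forbid.

Write

$$U_z=\frac14\sum_{i\neq j}|W_{ij}|(\sigma_i^z-\sigma_j^z)^2-\frac{\lambda_z}2\sum_i(\sigma_i^z)^2,$$

and define $Z(h)$ by shifting $\sigma^z\to\sigma^z+h$ in the first sum. Trotter's formula and Cauchy–Schwarz give $Z(h)^2\leq Z(h^+)Z(h^-)$, where $h^\pm$ are the two reflected extensions of $h$ [12,17]. The chessboard argument then gives $Z(h)\leq Z(0)$. At second order in $h$, this bounds the Duhamel two-point function of $\hat\sigma^z(\mathbf q)$ by $b_{\mathbf q}=1/(\kappa E(\mathbf q))$ for $\mathbf q\neq0$.

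The Falk–Bruch inequality [17,18] states that

$$\langle|\hat\sigma^z(\mathbf q)|^2\rangle\leq b_{\mathbf q}+\tfrac12\sqrt{b_{\mathbf q}c_{\mathbf q}},\qquad c_{\mathbf q}=\langle[\hat\sigma^z(\mathbf q)^\dagger,[\kappa U,\hat\sigma^z(\mathbf q)]]\rangle\geq0 .$$

The commutation relations give

$$L^{-2}\sum_{\mathbf q}c_{\mathbf q}=-\frac{2\kappa\langle U_\parallel\rangle}{s^2L^2}\leq\frac{\kappa\lambda_\parallel(\epsilon+1/s)}{s^2}\leq\frac{4\kappa\lambda_\parallel}{3s^2}.$$

To bound $E$, note that $r^{-3}$ is a positive mixture of Gaussians in either coordinate when the other is nonzero. Poisson summation gives $\sum_xr^{-3}\cos q_xx\geq0$ for $y\neq0$, and $\sum_yr^{-3}\geq2/x^2$ for $x\neq0$. Therefore

$$E(\mathbf q)\geq E(q_x,0)\geq4\sum_{x\geq1}\frac{1-\cos q_xx}{x^2}=|q_x|(2\pi-|q_x|).$$

The same holds for $q_y$. Using the larger component, we find $\limsup L^{-2}\sum_{\mathbf q\neq0}1/E\leq2\ln2/\pi^2<0.141$. Parseval's identity and Cauchy–Schwarz now bound the required lower limit from below by

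$$1-\limsup\epsilon-\frac{0.141}\kappa-\frac{0.54}s .$$

Inserting (15) completes the proof. ∎

We can now return to cosmology. The temperature falls as the Universe expands, but the coupling falls faster. For a total equation of state $w$, Eq. (3) gives

$$\frac{d\ln\kappa}{d\ln a}=-\frac32(1-w),$$

which is negative for every $w<1$. In flat $\Lambda$CDM, with present-day density parameters and $c$ restored,

$$\kappa(a)=\frac{(S/S_*)^2}{\sqrt{\Omega_{m0}a^3+\Omega_{\Lambda0}a^6}},\qquad S_*=\sqrt{\frac{\hbar c^2H_0\ell^3}{2\pi G}}\simeq1.2\times10^{55}\,\hbar\left(\frac\ell{\rm Mpc}\right)^{3/2},$$

for $H_0=70\ {\rm km\,s^{-1}Mpc^{-1}}$. The bcc and fcc Ising crystals are ferromagnetic while $\kappa\geq\kappa_+$, and disordered forever once $\kappa<\kappa_-$. Expansion thus melts the spin order. Spins of order $\hbar$ on a megaparsec lattice have $\kappa\sim10^{-110}$ today and cannot be ordered.

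What would an observer see? The dipole proposed in [2] relies on a mean gravitomagnetic field $\langle\vec B\rangle\propto\bar\sigma$. However, the source in (1) is the curl of the spin density. In our stacks its horizontal average vanishes for every Ising configuration, so no such mean field is sourced. The redshift dipole can be found for an arbitrary spin distribution.

**Theorem 4.** *Let an observer at the origin and sources emitting at time $t_e$ be at rest in the dust. Let $R(t)$ be the physical radius of the observer's past light cone. To first order in a bounded spin density, the dipole of $\ln(1+z_{\rm red})$ in direction $\hat n$ is $\hat n\cdot\int_{t_e}^{t_0}\vec d\,dt$, where*

$$\vec d=-\frac{6G}{c^2R^4}\int_{|\vec X|<R}\vec X\times\vec\mu\;d^3X. \tag{16}$$

*Suppose also that $|\vec\mu|\leq j\rho$, where $\rho$ is the matter density, and that the mean of $\rho$ in the ball is at most $f$ times the cosmic mean. Then*

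$$\frac{|\vec d|}H\leq3f\,\Omega_m(t)\,\frac{Hj}{c^2}. \tag{17}$$

*For uniform $\rho$, the optimal constant in place of $3f$ is $9\pi/16$.*

**Proof.** Set $c=1$. The dust is geodesic, so $\ln(1+z_{\rm red})=\int(H+\Sigma_{nn})\,dt$ along a ray, with $\Sigma_{nn}=\Sigma_{\alpha\beta}n^\alpha n^\beta$. The dipole of the integrand is $\vec d=\frac3{4\pi}\oint\Sigma_{nn}\hat n\,d\Omega$.

Contracting the momentum constraint with a conformal Killing vector gives a Gauss law [19]. For a constant vector $\vec e$, choose

$$\vec\xi=(R^2-X^2)\,\vec e+2(\vec e\cdot\vec X)\vec X .$$

Its symmetrized gradient is pure trace, its curl is $4\vec e\times\vec X$, and on the sphere it equals $2R^2(\vec e\cdot\hat n)\hat n$. Contract (1) with $\vec\xi$ and integrate over the ball:

$$2R^4\oint\Sigma_{nn}\,\vec e\cdot\hat n\,d\Omega=-4\pi G\int\vec\xi\cdot\nabla\times\vec\mu=-16\pi G\,\vec e\cdot\int\vec X\times\vec\mu .$$

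The last integration by parts has no boundary term, because $\vec\xi$ is radial on the sphere. This proves (16).

Using $|\vec X\times\vec\mu|\leq Rj\rho$ and $8\pi G\bar\rho=3\Omega_mH^2$ gives (17). For uniform $\rho$ and unit $\vec e$, we have instead

$$\Big|\vec e\cdot\int\vec X\times\vec\mu\Big|\leq j\rho\int|\vec e\times\vec X|=\frac{\pi^2}4j\rho R^4 .$$

This gives $9\pi/16$, with equality when $\vec\mu$ has magnitude $j\rho$ and points along $\vec e\times\vec X$. ∎

The integral in (16) is, up to normalization, the toroidal moment of the spins. It vanishes for a uniform magnetization, and is largest for a spin vortex centred on the observer. A body of radius $R_h$ obeying the dominant energy condition has spin per unit mass at most $cR_h$ [20]. For $R_h=1$ Mpc, $\Omega_m=0.3$ and $f\simeq1$, Eq. (17) limits the low-redshift dipole in the expansion rate to about $2\times10^{-4}$, whether or not the spins are in equilibrium. Reaching the $1$–$10\%$ discussed in [2] would require $j/c\gtrsim50$ Mpc.

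Some questions remain open. We have not evaluated $\kappa_+$, or shown that there is only one transition between $\kappa_-$ and $\kappa_+$. Our ordered phases require regular walls, and the three-dimensional theorem requires Ising spins. Thermalization with the horizon remains a hypothesis. Within these limits, the ferromagnetic phase imagined in [2] exists, and the spin–spin interaction of General Relativity is enough to produce it. The same interaction makes the expansion destroy this order, and leaves a uniform magnetization without a redshift dipole.

## References

[1] K. Migkas et al., Astron. Astrophys. **649**, A151 (2021).

[2] L. Giani and T. M. Davis, *The Cosmic Web Crystal: Ising model for Large Scale Structures*, arXiv:2205.05235.

[3] L. Giani, O. F. Piattella and A. Yu. Kamenshchik, JCAP **03**, 028 (2022).

[4] R.-G. Cai and S. P. Kim, JHEP **02**, 050 (2005).

[5] R. Wald, Phys. Rev. D **6**, 406 (1972); B. M. Barker and R. F. O'Connell, Phys. Rev. D **12**, 329 (1975).

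[6] J. Fröhlich and T. Spencer, J. Stat. Phys. **24**, 617 (1981).

[7] A. Giuliani, *Long range order for lattice dipoles*, arXiv:0803.3576.

[8] J. M. Luttinger and L. Tisza, Phys. Rev. **70**, 954 (1946).

[9] J. Batle, arXiv:2609.02936.

[10] OpenAI, *Spontaneous magnetization in the quantum Heisenberg ferromagnet*, preprint, github.com/openai/math (2026).

[11] J. Fröhlich, B. Simon and T. Spencer, Commun. Math. Phys. **50**, 79 (1976).

[12] J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, Commun. Math. Phys. **62**, 1 (1978).

[13] M. Biskup, *Reflection positivity and phase transitions in lattice spin models*, arXiv:math-ph/0610025.

[14] H. L. Montgomery and R. C. Vaughan, J. London Math. Soc. (2) **8**, 73 (1974).

[15] R. Bauerschmidt and T. Bodineau, J. Funct. Anal. **276**, 2582 (2019).

[16] H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976).

[17] F. J. Dyson, E. H. Lieb and B. Simon, J. Stat. Phys. **18**, 335 (1978).

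[18] J. E. Björnberg and D. Ueltschi, *Reflection positivity and infrared bounds for quantum spin systems*, arXiv:2204.12896.

[19] R. Beig and N. Ó Murchadha, Commun. Math. Phys. **176**, 723 (1996).

[20] C. Møller, Commun. Dublin Inst. Adv. Stud. A **5** (1949).
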